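# Young's theorem for committee elections

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that a rule choosing committees of a fixed size is anonymous, neutral, consistent and continuous if and only if it is a scoring rule. This holds for every number of candidates, every committee size and every kind of ballot. With one monotonicity axiom added, we obtain full characterizations of approval-based committee (ABC) scoring rules and of committee scoring rules for ranked ballots, in the standard model where only the winning committees are returned. The first solves a problem left open by Lackner and Skowron and by Dong and Lederer. We also show that weak efficiency, the axiom previously proposed for this purpose, does not suffice.

## 1. Introduction

### Setting

Fix a set $C$ of $m\ge2$ candidates and an integer $1\le k<m$. A *committee* is a $k$-subset of $C$. Let $G$ be the group of permutations of $C$. A *ballot space* is a nonempty set $B$ on which $G$ acts. Examples are approval ballots (nonempty subsets of $C$), rankings, weak orders and utility vectors.

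A *profile* assigns ballots to a finite nonempty set of voters from $\mathbb N$. A *rule* $f$ maps each profile to a nonempty set of committees. It is *trivial* if it always returns all committees. We use the following axioms.

* **Anonymity.** Renaming voters does not change the outcome.
* **Neutrality.** $f(gA)=gf(A)$ for all $g\in G$.
* **Consistency.** For profiles with disjoint electorates, $f(A+A')=f(A)\cap f(A')$ whenever this intersection is nonempty.
* **Continuity.** For all $A,A'$ there is a positive integer $n$ with $f(nA+A')\subseteq f(A)$.

A *score* is a real function $s(\beta,W)$ of a ballot and a committee with $s(g\beta,gW)=s(\beta,W)$ for all $g\in G$. The *scoring rule* $f_s$ selects the committees maximizing $\sum_i s(A_i,W)$.

For approval ballots, a score is any function $s(i,r)$ of $i=|\beta\cap W|$ and $r=|\beta|$. The rule is an *ABC scoring rule* if $s$ can be chosen nondecreasing in $i$. It is a *Thiele rule* if $s$ can in addition be chosen independent of $r$.

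For rankings, a score is any function of the set of positions occupied by $W$. The rule is a *committee scoring rule* [3] if $s$ can be chosen so that moving a member of $W$ to a better unoccupied position never lowers it.

### Previous results

Young [11] characterized single-winner scoring rules by these four axioms. Myerson [6] and Pivato [7] extended this to abstract ballots. These theorems need symmetries taking any pair of distinct outcomes to any other pair. For committees, permutations of candidates do this only when $k\in\{1,m-1\}$.

For general $k$, the best results I know are the following.

* Skowron, Faliszewski and Slinko [9] (ranked ballots) and Lackner and Skowron [4] (approval ballots) characterize scoring rules among rules that output a *transitive ranking of all committees*.
* For rules that output only winners, Dong and Lederer [2] characterize two subclasses of ABC scoring rules. The four axioms with independence of losers give the Thiele rules. The four axioms with weak efficiency and choice set convexity give the rules $s(i,r)=\alpha_r i$ with $\alpha_r\ge0$. For $k\in\{1,m-1\}$, they show that the four axioms with weak efficiency give all ABC scoring rules.
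* Lackner and Skowron [5, Theorem 1] state this last characterization for every $k$, under an extra hypothesis called 2-nonimposition. Dong and Lederer point out a gap in the proof.

Both [2] and [5] leave the full characterization of ABC scoring rules open.

### New results

**Theorem 1.** For every ballot space and all $1\le k<m$, a rule is anonymous, neutral, consistent and continuous if and only if it is a scoring rule. The score is unique up to a positive factor and the addition of a function of the ballot alone.

Continuity is needed only to control tie-breaking.

**Theorem 2.** Let $B$ be finite. If $f$ is nontrivial, anonymous, neutral and consistent, there is a nontrivial scoring rule $f_s$ with $f(A)\subseteq f_s(A)$ for every profile $A$.

A voter *promotes* $a$ by exchanging $a$ with another candidate $b$ in her ballot. For approval ballots we require that $b$ was approved and $a$ was not. For rankings we require that $b$ was directly above $a$.

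* **Monotonicity.** If some winning committee contains $a$ and one voter promotes $a$, then no committee without $a$ turns from losing to winning.

**Theorem 3.** The four axioms and monotonicity characterize ABC scoring rules for approval ballots, and committee scoring rules for ranked ballots. If $m\ne2k$, monotonicity can be replaced by *candidate monotonicity*: a candidate who is in some winning committee is still in some winning committee after being promoted.

*Weak efficiency* says that replacing a member of a winning committee whom nobody approves by any nonmember gives a winning committee. *2-nonimposition* says that every pair of committees is the winning set of some profile.

**Proposition 4.** For all $2\le k\le m-2$, some rule on approval ballots satisfies the four axioms, weak efficiency and 2-nonimposition, and is not an ABC scoring rule.

So Theorem 1 of [5] is false as stated, and the range $k\in\{1,m-1\}$ in [2] cannot be enlarged.

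### Method

As in [11] and [2], a rule divides the space of profiles into convex cones. We must rescale the normals of the walls between these cones so that they become differences of scores. Building a convex function from scalings that balance around codimension-two faces is a classical idea, going back to Voronoi [10]; see also [1, 8].

The new part is the proof that such a scaling always exists here. Symmetry forces at most three cones to meet in codimension two (Section 4), and it removes the remaining obstruction in codimension three (Section 6).

Besides elementary polyhedral geometry, we use three standard facts:

* The cycle space of the graph of a polytope is generated by the boundaries of its 2-faces.
* $K_{3,3}$ is not planar.
* Deleting a vertex adjacent to all others from a planar graph leaves an outerplanar graph, which has a vertex of degree at most two.

## 2. Symmetric tilings

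Let $G$ act orthogonally on a finite-dimensional Euclidean space $V$. Let $X$ be either the set of committees or, when $m=2k\ge4$, the set of *bisections* $\{W,W^c\}$. In set operations, a bisection is represented by either of its halves.

A *tiling* is a family $(T_x)_{x\in X}$ of closed convex cones that cover $V$, have disjoint interiors, and satisfy $gT_x=T_{gx}$.

The tiles are congruent, hence full-dimensional. They are also polyhedral. Indeed, separate $T_x$ from each other tile by a hyperplane. The interior of the resulting polyhedral cone misses all other tiles, so this cone equals $T_x$.

Call $x,y$ *adjacent*, written $x\sim y$, if $T_x\cap T_y$ has codimension one. This intersection is then a *wall*, and $u_{xy}$ denotes its unit normal pointing into $T_x$. We have
$$u_{yx}=-u_{xy},\qquad gu_{xy}=u_{gx,gy}.$$
Every facet of a tile is a union of walls, and the adjacency graph is connected. A relative interior point of a wall lies in only two tiles. By symmetry, **whether $x\sim y$ depends only on $|x\setminus y|$.**

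An adjacent pair $x,y$ is *flat* if $X$ is the set of committees, $m=2k$, $x\sim y^c$, and $u_{xy}=u_{xy^c}$. This condition is symmetric in $x$ and $y$, because some permutation exchanges them.

**Theorem 5.** Let $(T_x)$ be a tiling.

(a) If there is no flat pair, there are vectors $s_x\in V$ with $s_{gx}=gs_x$ and
$$T_x=\{v:\langle s_x,v\rangle\ge\langle s_y,v\rangle\text{ for all }y\in X\}.\tag{1}$$
Vectors satisfying (1) are unique up to a common translation and a positive factor.

(b) If there is a flat pair, the sets $T_x\cup T_{x^c}$ form a tiling indexed by bisections.

Sections 3–6 prove this theorem.

### Local pictures

Let $\mathcal H$ be the set of hyperplanes spanned by facets of tiles. For $p\in V$, let $L_p$ be the span of the normals of the hyperplanes in $\mathcal H$ through $p$.

If $p\in T_x$, the tangent cone of $T_x$ at $p$ is $K_x+L_p^\perp$, where $K_x$ is the orthogonal projection of $T_x$ to $L_p$. These cones $K_x$ cover $L_p$ and have disjoint interiors. We call them the *picture* at $p$, and call $\dim L_p$ its *rank*. We use the following properties.

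* The codimension of $K_x\cap K_y$ in $L_p$ equals that of $T_x\cap T_y$ in $V$. So adjacency and normals of these tiles can be read from the picture.
* If $E$ is a face of a tile or an intersection of tiles, then $L_p=E^\perp$ for generic $p\in E$.
* If $gL_p=L_p$ and both $x$ and $gx$ occur in the picture, then $gK_x=K_{gx}$.
* If $K_x\cap K_y=\{0\}$, then $L_p=(T_x\cap T_y)^\perp$. So every $g$ preserving $\{x,y\}$ preserves $L_p$.

## 3. Symmetries of the normals

The *atoms* of a pair of distinct $x,y\in X$ are
$$P=x\cap y,\qquad Q=x\setminus y,\qquad R=y\setminus x,\qquad S=C\setminus(x\cup y).$$
Here $|Q|=|R|>0$. For bisections, all four atoms are nonempty.

Let $Y(x,y)$ be the group generated by the transpositions inside atoms. It fixes $x$ and $y$. A *swap* of $(x,y)$ is an involution that exchanges $Q$ with $R$ and fixes all other candidates. It exchanges $x$ and $y$.

For $u\in V$, call candidates $a,b$ equivalent if $a=b$ or the transposition $(ab)$ fixes $u$. This is an equivalence relation. Its classes are the *blocks* of $u$.

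**Lemma 6.** Let $x\sim y$ and $u=u_{xy}$.

(a) Every atom lies in a block of $u$, and $Q$ and $R$ are blocks. For bisections and for flat pairs, $u$ has exactly four blocks, namely the atoms.

(b) If $z\ne y$ is a neighbour of $x$ with $u_{xz}=u$, then $z=y^c$ and the pair $x,y$ is flat.

*Proof.* (a) The group $Y(x,y)$ fixes $u$, so every atom lies in a block. A swap $\sigma$ sends $u$ to $-u$, so it permutes the blocks.

If $Q\cup R$ lay in one block, $\sigma$ would fix $u$, which is impossible. If the block containing $Q$ met $P\cup S$, it would contain a fixed point of $\sigma$. It would then be $\sigma$-invariant and contain $R$. So $Q$ is a block, and likewise $R$.

For bisections and flat pairs, the same argument with $y^c$ in place of $y$ shows that $P$ and $S$ are blocks.

(b) By (a), $x\setminus z$ and $z\setminus x$ are blocks of $u$. So $x\setminus z\in\{P,Q\}$ and $z\setminus x\in\{R,S\}$. The choice $(Q,R)$ gives $z=y$, and $(P,S)$ gives $z=y^c$.

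In the other two cases, $z=Q\cup R$ or $z=P\cup S$. Then $\sigma$ fixes $z$, and a swap $\sigma'$ of $(x,z)$ fixes $y$. Hence $\sigma\sigma'\sigma$ fixes $x$ and sends $y$ to $z$, so it fixes $u$. But each of its three factors negates $u$, a contradiction. ∎

**Lemma 7.** Let $x,y$ be distinct and nonadjacent. At most two neighbours $z$ of $x$ have $u_{xz}$ fixed by $Y(x,y)$. If there are two, then $X$ is the set of committees, $m=2k$, and they are $x^c$ and $y^c$.

*Proof.* For such a $z$, the sets $x\setminus z$ and $z\setminus x$ are blocks of $u_{xz}$, hence unions of atoms of $(x,y)$. Their common size differs from $|Q|=|R|$, since $x\sim z$ and $x\not\sim y$. Therefore
$$x\setminus z\in\{P,P\cup Q\},\qquad z\setminus x\in\{S,R\cup S\}.$$
So $z$ is determined by $|x\setminus z|$, which has at most two values. If both occur, then $|P|=|S|$, and the two sets are $Q\cup S=y^c$ and $R\cup S=x^c$. As bisections these would be $y$ and $x$, which are not neighbours of $x$. ∎

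## 4. Codimension two

**Lemma 8.** A picture of rank two has at most three cones. Consequently, distinct tiles that meet in codimension at most two are adjacent.

*Proof.* Suppose a plane $L=L_p$ is divided into $n\ge4$ sectors. Two sectors are adjacent exactly when they are consecutive.

Take nonconsecutive $x,y$. Both $Y(x,y)$ and a swap $\sigma$ preserve $L$. So $K_x$ and $K_y$ have the same angle, which is less than $\pi$.

*Step 1: $Y(x,y)$ acts nontrivially on $L$.* Otherwise Lemma 7, applied at $x$ and at $y$, shows that the cyclic order is $x,x^c,y,y^c$. The involution $\sigma$ shifts this cycle by two places, so it acts on $L$ as $-\mathrm{id}$. Hence $u_{yy^c}=-u_{xx^c}$. But these vectors have different blocks by Lemma 6(a).

*Step 2: the picture is formed by two lines.* Some transposition in $Y(x,y)$ acts nontrivially on $L$ and preserves both $K_x$ and $K_y$. It must be the reflection in a line bisecting both sectors. Therefore $K_y=-K_x$.

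This holds for every nonconsecutive pair, so $n=4$. Write the cycle as $x,z,y,z'$. Then $K_{z'}=-K_z$ and
$$u_{yz'}=-u_{xz}.\tag{2}$$

*Step 3: bisections and flat pairs.* Suppose $X$ consists of bisections, or some consecutive pair, say $x,z$, is flat. Then $u_{xz}$ has four blocks. By (2) and Lemma 6(a), they are the atoms of both $(x,z)$ and $(y,z')$.

Take a transposition $(cd)\in Y(z,z')$ acting nontrivially on $L$. It exchanges the two normals of $K_z$, so $c$ and $d$ lie in different blocks of $u_{xz}$. The union of these two blocks is $z$ or $z^c$. It is also $z'$ or $(z')^c$. Thus $\{z,z^c\}=\{z',(z')^c\}$.

For bisections this contradicts $z\ne z'$. For a flat pair it gives $u_{xz'}=u_{xz^c}=u_{xz}$, although $K_x$ has angle less than $\pi$.

*Step 4: the remaining case.* Now $X$ consists of committees and no consecutive pair is flat. Let $(ab)\in Y(x,y)$ act nontrivially on $L$. It exchanges the normals of $K_x$, so $z'=(ab)z$ by Lemma 6(b). In the same way, every transposition in $Y(z,z')$ that acts nontrivially on $L$ sends $x$ to $y$. Hence $|x\setminus y|=|z\setminus z'|=1$.

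So $a,b$ both lie in $x\cap y$ or both lie outside $x\cup y$. Replacing all committees by their complements, and $k$ by $m-k$, if necessary, assume $a,b\in x\cap y$.

Choose $g\in G$ with $gx=z$ and $gy=z'$. It preserves $L$, since $L=(T_x\cap T_y)^\perp=(T_z\cap T_{z'})^\perp$. So $(cd)=g(ab)g^{-1}$ acts nontrivially on $L$, and $c,d\in z\cap z'$. Thus $y=(cd)x$. After naming the candidates suitably,
$$x=\{a,b,c\}\cup I,\quad y=\{a,b,d\}\cup I,\quad z=\{a,c,d\}\cup J,\quad z'=\{b,c,d\}\cup J,$$
where $I$ and $J$ avoid $a,b,c,d$.

By (2) and Lemma 6(a), the sets $x\setminus z=\{b\}\cup(I\setminus J)$ and $y\setminus z'=\{a\}\cup(I\setminus J)$ are blocks of the same vector. They are distinct, hence disjoint, so $I\setminus J=\emptyset$. Then $|x\setminus z|=1=|x\setminus y|$. This contradicts $x\sim z$ and $x\not\sim y$.

Finally, if two tiles met in codimension exactly two, they would be nonconsecutive sectors in the picture at a generic common point. This requires at least four sectors. ∎

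In particular, two nonadjacent cones in a picture of rank three meet only in $0$.

## 5. Flat pairs: proof of Theorem 5(b)

Suppose $u_{xw}=u_{x^cw}=u$ for some $w$. By Lemma 6(b), one facet of $T_w$ is the union of its walls with $T_x$ and $T_{x^c}$. These two convex walls have disjoint relative interiors, so they meet in codimension two in $V$. By Lemma 8, $x\sim x^c$. By Lemma 6(b), $F=T_x\cap T_{x^c}$ is a whole facet of both tiles.

Each facet of $F$ lies in exactly one other facet of $T_x$ and one other facet of $T_{x^c}$. Call it *straight* if these two facets have the same inward normal. We have just seen that $F\cap u^\perp$ is a straight facet of $F$.

**Claim.** Every facet of $F$ is straight.

Suppose not. The facets of $F$ are connected through common ridges. So a straight and a non-straight facet meet in a face $E$ of codimension three in $V$.

Consider the picture at a generic point $p\in E$, and put $L=E^\perp$. The cones $K_x$ and $K_{x^c}$ are pointed. Their common facet is bounded by a straight ray $\rho$ and a non-straight ray $\rho'$.

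*Every other cone $K_z$ is adjacent to both $K_x$ and $K_{x^c}$.* Suppose $z\not\sim x$. Then $Y(x,z)$ preserves $L$, $K_x$ and $K_{x^c}$. It cannot exchange $\rho$ and $\rho'$, so it fixes both. It also fixes $u_{xx^c}$, and therefore acts trivially on $L$. Since $K_x$ has at least three facets, this contradicts Lemma 7. The same argument applies to $x^c$.

Near $\rho$, the cones $K_x$ and $K_{x^c}$ fill a half-space. Apply Lemma 8 at $p+\varepsilon v$, with $0\ne v\in\rho$ and $\varepsilon>0$ small. It shows that exactly one further cone $K_y$ contains $\rho$, and this cone fills the opposite half-space near $\rho$. By Lemma 6(b), one facet of $K_y$ is covered by $K_x\cup K_{x^c}$.

The cone $K_y$ has at most one further neighbour in the picture. Indeed, if $z,z'$ were two, we could draw $K_{3,3}$ on the unit sphere of $L$. One side would be the regions $x,x^c,y$. The other would be the regions $z,z'$ and the point given by $\rho$.

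Also, $K_y$ is not a half-space, because two pointed cones cannot cover a plane. So $K_y$ has exactly two facets, and the second is a half-plane contained in a single cone $K_z$.

Now $K_z$ contains a line, so it has at most two facets. It is adjacent to $y$, $x$ and $x^c$. By Lemma 6(b), $u_{zy}$ differs from $u_{zx}$ and from $u_{zx^c}$. Hence $u_{zx}=u_{zx^c}$.

As in the first paragraph, $K_z\cap K_x\cap K_{x^c}$ then contains a straight boundary ray of $K_x\cap K_{x^c}$. This ray is not $\rho$, which lies only in $K_x,K_{x^c},K_y$. So $\rho'$ is straight, a contradiction. This proves the claim.

By the claim, $F$ is cut out of the hyperplane $u_{xx^c}^\perp$ by inequalities valid on both $T_x$ and $T_{x^c}$. A segment from $T_x$ to $T_{x^c}$ therefore meets this hyperplane in a point of $F$, and so lies in $T_x\cup T_{x^c}$. This union is thus convex. By symmetry all such unions are convex, and they form a tiling. ∎

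## 6. Scaling the normals: proof of Theorem 5(a)

Assume there is no flat pair. By Lemma 6(b), every facet of a tile is a single wall.

Consider a ridge of $T_x$, lying in its walls with $y$ and $z$. By Lemma 8, the picture at a generic point of the ridge consists of $x,y,z$. All three angles are less than $\pi$, since no pair is flat. The vectors $u_{xy},u_{yz},u_{zx}$ arise from the three boundary rays by the same quarter-turn. Hence
$$\alpha_1u_{xy}+\alpha_2u_{yz}+\alpha_3u_{zx}=0\tag{3}$$
with positive coefficients, unique up to a common factor.

Put $r(x;y,z)=\alpha_3/\alpha_1$. These ratios are $G$-invariant, and $r(x;z,y)=1/r(x;y,z)$.

Positive numbers $(\lambda_{xy})_{y\sim x}$ are *balanced at $x$* if $\lambda_{xz}/\lambda_{xy}=r(x;y,z)$ at every ridge of $T_x$. Equivalently, $\lambda_{xz}u_{xz}-\lambda_{xy}u_{xy}$ is a positive multiple of $u_{yz}$ at every ridge.

### Codimension three

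Take the picture at a generic point of a codimension-three face of a tile, and let $L$ be its three-dimensional space. One of its cones is pointed. Adjacent cones share a whole facet, so they have the same lineality space. Hence all the cones are pointed, and we may view them as spherical polygons.

Their adjacency graph is planar. Consecutive neighbours of a polygon are adjacent to each other, by Lemma 8.

If a polygon $x$ has neighbours $z_1,\dots,z_n$ in cyclic order, put
$$h(x)=\prod_{i=1}^n r(x;z_i,z_{i+1}),\qquad z_{n+1}=z_1.$$

**Lemma 9.** For every polygon $x$ in the picture, $h(x)=1$.

*Proof.* **Case 1: some other polygon $y$ is not adjacent to $x$.**

The group $Y=Y(x,y)$ preserves $L$, $K_x$ and $K_y$. By averaging, it fixes an interior vector of each of these cones. It permutes the facets of $K_x$, and hence the neighbours $z_1,\dots,z_n$. If some element reverses their cyclic order, then $h(x)=1/h(x)$ and we are done.

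Suppose no element does. Then $Y$ acts on $L$ by rotations about one axis. The action is nontrivial, by Lemma 7 and $n\ge3$. Each transposition in $Y$ acts trivially or as the half-turn. Let $\tau=(ab)\in Y$ act as the half-turn.

Every nonzero vector on the axis is interior to $K_x$ or to $K_y$. A $\tau$-invariant facet would contain such a vector, so $\tau$ preserves no facet of any cone. Thus $\tau z_i\ne z_i$ and $\tau z_i\not\sim z_i$ for all $i$. This has two consequences.

* Pairs with $|z\setminus z'|=1$ are nonadjacent.
* The number $n$ is even, so $n\ge4$. Hence at least two distinct $k$-sets contain $a$, omit $b$, and represent one of the $z_i$.

Let $z$ be such a set. No transposition $\tau'\ne\tau$ in $Y$ has $\tau'z=\tau z$ in $X$. For committees this is clear. For bisections, $\tau\tau'$ would map $z$ to its complement, forcing $k=2$; but then all atoms are singletons and $Y$ is trivial.

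So every other transposition in $Y$ acts trivially on $L$ and fixes $z$. It follows that $\{a,b\}$ is an atom of $(x,y)$, and that $z$ splits no other atom.

Passing to complements if necessary, assume $\{a,b\}\subseteq x$. Then $x\setminus\{a,b\}$ is an atom. The set $x\setminus z$ contains $b$, omits $a$, and is not a singleton. Hence $x\setminus z=x\setminus\{a\}$.

So $z\setminus x$ is a union of atoms of total size $k-1$. It is not $R$, since $x\sim z$ and $x\not\sim y$. It is therefore $S$ or $R\cup S$, and its size determines which. Thus $z$ is unique, a contradiction.

**Case 2: $x$ is adjacent to all other polygons.**

Suppose first that $n=3$. Then $z_2,z_3$ are consecutive neighbours of $z_1$, so these three cones share a ray. The three normals $u_{z_iz_{i+1}}$ are therefore linearly dependent. They are positive multiples of the vectors
$$r(x;z_i,z_{i+1})\,u_{xz_{i+1}}-u_{xz_i}.$$
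In the basis $(u_{xz_i})$, these vectors have determinant $\pm(h(x)-1)$. So $h(x)=1$.

Now let $n\ge4$. Deleting $x$ leaves an outerplanar graph, so some $z_i$, say $z_1$, is a triangle. The polygons $z_3,\dots,z_{n-1}$ are not adjacent to $z_1$. Nonadjacent polygons are congruent by a swap, so these are triangles too.

Since $z_3$ is a triangle, $z_2\sim z_4$. If $n\ge5$, the triangle $z_4$ would have the four neighbours $x,z_2,z_3,z_5$. So $n=4$, and $z_1,z_3$ are nonadjacent triangles, each with neighbours $x,z_2,z_4$.

By Case 1, $h(z_1)=1$. So we can choose positive numbers $\mu_w$, for $w\in\{x,z_2,z_4\}$, with $\mu_{w'}/\mu_w=r(z_1;w,w')$. Put $q_{z_1}=0$ and $q_w=-\mu_wu_{z_1w}$. Then, for any two of these four indices,
$$q_w-q_{w'}\text{ is a positive multiple of }u_{ww'}.\tag{4}$$

Do the same with $z_3$ in place of $z_1$. The two triangles $(q_x,q_{z_2},q_{z_4})$ so obtained are nondegenerate and have equally directed sides. After a translation and a positive dilation, they coincide.

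We now have five points satisfying (4) for all adjacent pairs. Hence
$$r(x;z_i,z_{i+1})=\frac{\|q_x-q_{z_{i+1}}\|}{\|q_x-q_{z_i}\|},$$
and the product is $1$. ∎

### Balanced weights

The facets and ridges of $T_x$ are the vertices and edges of a polytope, namely a cross-section of the dual cone. The 2-faces of this polytope correspond to the codimension-three faces of $T_x$. By Lemma 9, the ratios $r(x;\cdot,\cdot)$ multiply to $1$ around every 2-face, hence around every cycle.

So balanced weights at $x$ exist, and they are unique up to a factor. Normalize them by $\sum_{y\sim x}\lambda_{xy}=1$. Uniqueness gives $\lambda_{gx,gy}=\lambda_{xy}$. Applying a swap gives $\lambda_{xy}=\lambda_{yx}$.

Put $e_{xy}=\lambda_{xy}u_{xy}$, so that $e_{yx}=-e_{xy}$. In (3), balance at $x$ and at $y$ shows that $(\lambda_{xy},\lambda_{yz},\lambda_{zx})$ is proportional to $(\alpha_1,\alpha_2,\alpha_3)$. Thus, at every ridge,
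$$e_{xy}+e_{yz}+e_{zx}=0.\tag{5}$$

### Construction of the vectors $s_x$

Each chamber of the arrangement $\mathcal H$ lies in one tile. Label a step between neighbouring chambers by $e_{xy}$ if it passes from $T_x$ to a different tile $T_y$, and by $0$ otherwise.

The chamber graph is the graph of a zonotope, whose 2-faces correspond to the codimension-two cells of $\mathcal H$. The labels sum to zero around each such cell. This is immediate if one or two tiles meet there, and it is (5) if three do. So the labels are differences of a function on chambers.

This function is constant on each tile, by convexity. We obtain vectors $s_x$ with
$$s_x-s_y=e_{xy}\qquad\text{for all }x\sim y.$$
Requiring $\sum_xs_x=0$ makes them unique, and so $s_{gx}=gs_x$.

Let $x\ne y$. Take a generic segment from a point $v\in\operatorname{int}T_x$ to $\operatorname{int}T_y$. It passes through tiles $x=x_0,x_1,\dots,x_j=y$, crossing each wall from its positive to its negative side. So $\langle e_{x_ix_{i+1}},v\rangle>0$ for every $i$. Summing gives $\langle s_x-s_y,v\rangle>0$.

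Hence the $s_x$ are distinct, and by density $T_x$ is contained in the right side of (1). An interior point of that right side has $x$ as its unique maximizer. It therefore lies in no other tile, and so lies in $T_x$. This proves (1).

Finally, suppose $(s'_x)$ also satisfies (1). For $x\sim y$ we have $s'_x-s'_y=\lambda'_{xy}u_{xy}$ with $\lambda'_{xy}=\lambda'_{yx}>0$. These weights are balanced, so $\lambda'_{xy}=c_x\lambda_{xy}$ for some $c_x>0$. Symmetry of the weights and connectedness make $c_x$ a constant $c$. So $s'_x-cs_x$ does not depend on $x$. ∎

## 7. Proofs of Theorems 1 and 2

Scoring rules are clearly anonymous and neutral. Additivity of total scores gives consistency and continuity.

Conversely, let $f$ be anonymous, neutral and consistent. The trivial rule is given exactly by the scores that do not depend on $W$. So assume that $f$ is nontrivial, and for now that $B$ is finite.

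### From the rule to a tiling

We begin with the standard extension used in [11] and [2]. View profiles as vectors of ballot counts in $V=\mathbb R^B$. The profile $\mathbf 1$ containing each ballot once is $G$-invariant, so all committees win there. By consistency, neither adding $\mathbf 1$ to a profile nor replicating a profile changes the outcome.

We may therefore define $f(v)=f(nv+n'\mathbf 1)$ for $v\in\mathbb Q^B$, where $n>0$ clears denominators and $n'$ is large. This extension is well defined, neutral, consistent, and invariant under positive rational scaling. It is continuous if $f$ is.

Let $D_W=\{v\in\mathbb Q^B:W\in f(v)\}$, and let $T_W$ be its closure in $V$. The sets $T_W$ are closed convex cones covering $V$, with $gT_W=T_{gW}$. So they are full-dimensional.

**Lemma 10.**

(a) Every rational interior point of $T_W$ lies in $D_W$.

(b) If the interiors of $T_W$ and $T_{W'}$ meet, then $T_W=T_{W'}$.

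(c) If $f$ is continuous, then $f(v)=\{W:v\in T_W\}$ for all rational $v$.

*Proof.* (a) Such a point lies inside a simplex with vertices in $D_W$. Its barycentric coordinates are rational, so consistency applies.

(b) Take a rational $v$ in both interiors, and any $w\in D_W$. For small rational $\varepsilon>0$, part (a) and consistency give $W'\in f(v+\varepsilon w)=f(v)\cap f(w)$. So $D_W\subseteq D_{W'}$. The reverse inclusion is symmetric.

(c) Let $v\in T_W$ and $p\in\operatorname{int}T_W$ be rational. By (a), $W\in f(nv+p)$ for all $n$. Continuity gives $W\in f(v)$. The other inclusion holds by definition. ∎

Suppose $T_W=T_{W'}$ with $W'\notin\{W,W^c\}$. The stabilizers of $W$ and $W'$ generate $G$, so this cone is $G$-invariant. Then all the cones equal $V$, and $f$ is trivial by (a).

As $f$ is nontrivial, this does not happen. So the distinct cones $T_W$ form a tiling indexed by committees or by bisections.

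### Proof of Theorem 2

If the tiling has a flat pair, merge complementary tiles by Theorem 5(b). Then apply Theorem 5(a). Let $s(\beta,W)$ be the $\beta$-coordinate of $s_x$, where $x$ is $W$ or its bisection.

This is a score, and $f_s$ is nontrivial. If $W\in f(v)$, then $v\in T_W$, so $W\in f_s(v)$ by (1). ∎

### Proof of Theorem 1

Let $f$ also be continuous. We first note:

$$\text{the relative interior of every wall contains a rational point.}\tag{6}$$

To see this, let $\sigma$ be a swap of $x\sim y$. If $w$ is in the relative interior of their wall, so is $w+\sigma w$. The fixed space of $\sigma$ contains this point and lies in $u_{xy}^\perp$. Rational points are dense in that fixed space, because $\sigma$ permutes coordinates. This proves (6).

Suppose $x,y$ is a flat pair. By (6) and Lemma 10(c), there are rational $v,v'$ in the same facet of $T_x$ with $f(v)=\{x,y\}$ and $f(v')=\{x,y^c\}$. Consistency gives $f(v+v')=\{x\}$. But $v+v'$ lies in that facet, hence in a second tile. This contradicts Lemma 10(c).

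So there is no flat pair. Theorem 5(a) and Lemma 10(c) now give $f=f_s$.

For uniqueness, suppose $f=f_{s'}$. The cones on which each committee maximizes $s'$ are full-dimensional, so they equal the $T_W$. Committees with the same cone have the same score vector. Uniqueness thus follows from Theorem 5(a).

Now let $B$ be infinite. All $G$-orbits in $B$ are finite, so $f$ is nontrivial on some finite invariant subset $B_0$. On every finite invariant $B'\supseteq B_0$, the rule has a unique score satisfying
$$\sum_Ws(\beta,W)=0\quad(\beta\in B'),\qquad \sum_{\beta\in B_0}\sum_Ws(\beta,W)^2=1.$$
These scores agree under restriction, so they define one score on $B$. It represents $f$ because each profile uses finitely many ballots. The same normalization gives uniqueness on $B$. ∎

## 8. Approval and ranked ballots

### Proof of Theorem 3

By Theorem 1, we may assume $f=f_s$. We may also assume that $f$ is nontrivial. For a promotion $\beta\to(ab)\beta$ of $a$, put
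$$\Delta(W)=s((ab)\beta,W)-s(\beta,W).$$
Then $\Delta((ab)W)=-\Delta(W)$. In particular, $\Delta(W)=0$ if $W$ contains both or neither of $a,b$.

For both ballot types, the condition on $s$ in the definition of the class says exactly that
$$\Delta(W)\ge0\quad\text{for every such promotion and every }W\text{ with }a\in W,\ b\notin W.\tag{7}$$

Assume (7). A promotion of $a$ lowers the score of no committee containing $a$, and raises the score of no other committee. This gives both monotonicity and candidate monotonicity.

Conversely, assume monotonicity. Take adjacent tiles, represented by committees $x,y$, and a candidate $a\in x\setminus y$. By (6), after scaling and adding copies of $\mathbf 1$, there is a profile $v$ that contains every ballot and lies in just these two tiles.

Suppose some promotion of $a$ has $\Delta(x)<\Delta(y)$. Undo this promotion for one voter of $nv$, with $n$ large. In the resulting profile, $x$ wins and $y$ loses. Performing the promotion makes $y$ win, which violates monotonicity. So $\Delta(x)\ge\Delta(y)$ for every promotion of $a$.

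If $m\ne2k$, candidate monotonicity gives the same inequality. In that case $f(nv)=\{x,y\}$, and a promotion with $\Delta(x)<\Delta(y)$ would leave $y$ as the only winner.

If $m\ge3$, connectedness of the adjacency graph lets us choose $y\ne x^c$. Then some $b$ lies outside $x\cup y$ or in $x\cap y$. Consider any promotion exchanging $a$ and $b$.

* If $b\notin x\cup y$, then $\Delta(x)\ge\Delta(y)=0$.
* If $b\in x\cap y$, then $\Delta((ab)y)=-\Delta(y)\ge-\Delta(x)=0$.

If $m=2$, then $\Delta(y)=-\Delta(x)$, so again $\Delta(x)\ge0$.

In each case, (7) holds for one triple $(W,a,b)$ and all relevant ballots. Since $G$ is transitive on triples with $a\in W$ and $b\notin W$, it holds for all of them. ∎

### Proof of Proposition 4

Let $n=\binom mk$. Define $s(k,k)=n$, $s(k-1,k)=-1$, and $s(i,r)=0$ otherwise. The rule $f_s$ satisfies the four axioms.

*Weak efficiency.* If no ballot has size $k$, all committees win. Otherwise, each ballot of size $k$ contributes $n-k(m-k)>0$ to the sum of all committee scores, so the winners have positive score. A committee with an unapproved member equals no submitted ballot. Its score is at most zero, so it does not win. The axiom holds in both cases.

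*2-nonimposition.* The matrix $(s(|\beta\cap W|,k))$, indexed by $k$-sets, is strictly diagonally dominant and hence invertible over $\mathbb Q$. So some rational combination of size-$k$ ballots gives score $1$ to two prescribed committees and $0$ to all others. Clear denominators, then add every size-$k$ ballot equally often. This gives a profile with those two winners.

*The rule is not an ABC scoring rule.* Take the profile containing every size-$k$ ballot once, except for one ballot $\beta$. Under any score $s'$, the total score of $W$ is a constant minus $s'(|\beta\cap W|,k)$.

So every ABC scoring rule includes among its winners the committees minimizing $|\beta\cap W|$. This minimum is $\max(0,2k-m)\le k-2$. But $f_s$ selects exactly the committees with $|\beta\cap W|=k-1$. ∎

### The characterization of Thiele rules as a corollary

The hard direction of Dong and Lederer's main theorem [2, Theorem 1] now has a short proof. *Independence of losers* says that a winning committee stays winning when voters withdraw approval from nonmembers. Suppose $f$ satisfies it along with the four axioms. By Theorem 1, $f=f_s$.

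Start from the profile $\mathbf 1$, and delete a candidate $c$ from one ballot of size $r\ge2$. All committees without $c$ still win. So $s(i,r-1)-s(i,r)$ has the same value for all $i$ that are feasible for both ballot sizes. The sizes for which a given $i$ is feasible form an interval. After adding a constant for each ballot size, we therefore have $s(i,r)=t(i)$.

Committees containing $c$ cannot overtake the others, so $t(i-1)\le t(i)$ for $1\le i\le k$. Hence $f$ is a Thiele rule.

### A remaining question

For a single winner, Young also showed that dropping continuity yields exactly the lexicographic compositions of scoring rules. Theorem 2 supplies the first score of such a composition for every $k$. I have not determined whether the remaining ties must be broken by further scores.
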